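\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Note}
\newtheorem{definition}{Definition}

\title{The Connectivity of the Dual of a Minimum Genus Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bokal, Brinkmann and Zamfirescu showed that embedded graphs of arbitrarily high connectivity can have a simple dual with a $1$-cut. Their highly connected examples can all be embedded with smaller genus. Does the result survive if the genus has to be minimum? Can a small cut in the dual always be avoided by choosing another embedding of the same genus? We answer these two questions from their article. We prove that the smallest genus of a $c$-connected minimum genus embedded graph with a simple dual that has a $1$-cut is $\Theta(c^2)$, and that it is $2^{\Theta(c)}$ if the dual must be minimum genus embedded too. For the torus we determine the exact connectivities that exclude $1$-cuts and $2$-cuts.

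In the last part, we show that for every $c$ some $c$-connected graph has a minimum genus embedding with a simple dual, while the duals of \emph{all} its minimum genus embeddings have a $2$-cut. For $1$-cuts this is impossible already for $c=2$.
\end{abstract}

\section{Introduction}

By the classical work of Whitney, a planar $3$-connected graph has essentially one plane embedding, and its dual is simple and $3$-connected (see \cite{MT}). On higher surfaces the dual depends on the embedding and can have small cuts. To measure how early this happens, Bokal, Brinkmann and Zamfirescu \cite{BBZ} defined $\delta_k(c)$ as the smallest genus of a $c$-connected embedded graph with a simple dual that has a $k$-cut. Their main results can be summarized as follows.

\begin{theorem}[\cite{BBZ}]\label{thm:bbz}
No connectivity forces a simple dual to be $2$-connected: for $c\ge 7$ we have $\delta_1(c)\le \frac{c^2+6c-5}{4}$ and $\delta_2(c)\le\left\lceil\frac{(c-2)(c-3)}{12}\right\rceil+1$. On the torus, the smallest connectivities that force a simple dual to be $2$-connected and $3$-connected are $4$ and $6$, respectively.
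\end{theorem}

Brinkmann, Noguchi and Van den Camp \cite{BNV} proved that the bound on $\delta_2(c)$ is exact and that $\delta_1(c)\ge\left\lceil\frac{(c-2)(c-3)}{12}\right\rceil+2$ for $c\ge 8$. Sun \cite{Sun} showed that this lower bound is attained for $c=12s+4$, $s\ge1$, and for several small $c$.

The constructions behind these results obtain the cut by spending more handles than the graph needs. This leaves open whether a small cut in the dual of a highly connected graph is merely a symptom of a badly chosen embedding. Two questions in the last section of \cite{BBZ} make this precise. The first asks which results remain true for minimum genus embeddings, and is accompanied by a $3$-connected example in which both the graph and its dual are minimum genus embedded. The second asks for a connectivity such that every embedding with a simple dual can be replaced by one of the same genus with a simple $3$-connected dual.

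For $k\in\{1,2\}$ we define $\mu_k(c)$ as the smallest genus of a $c$-connected \emph{minimum genus embedded} graph with a simple dual that has a $k$-cut. We write $\mu^*_k(c)$ for the smallest such genus if the dual is required to be minimum genus embedded as well. Our main results are the following.

\begin{itemize}
\item The first statement of Theorem~\ref{thm:bbz} holds for minimum genus embeddings, with the same optimal order of the genus: $\frac{c(c-4)}{12}\le\mu_2(c)\le\mu_1(c)\le\frac{13}{12}(c+8)^2$ for $c\ge6$ (Theorem~\ref{thm:mu}). It also holds if both embeddings have minimum genus, but then the genus is exponential: $\mu_k^*(c)=2^{\Theta(c)}$ (Theorem~\ref{thm:mustar}).
\item For minimum genus embeddings on the torus, the connectivities $4$ and $6$ become $3$ and $5$ (Theorem~\ref{thm:torus}).
\item The second question has a negative answer. For every $c$, a $2$-cut in the dual can be forced by the abstract $c$-connected graph, even if any fixed number of extra handles is allowed (Theorem~\ref{thm:forced}). On the other hand, a $1$-cut in the simple dual of a $2$-connected graph can always be removed without changing the genus (Theorem~\ref{thm:repair}).
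\end{itemize}

A related result on defects shared by all embeddings of small genus is due to Mohar \cite{Mohar}, who constructed cubic graphs in which every such embedding has a face that is not bounded by a cycle. In a cubic graph such a face gives a loop in the dual, whereas we deal with simple duals and arbitrary connectivity.

Graphs are finite, simple and connected unless stated otherwise; duals may be multigraphs. All embeddings are orientable and given by rotation systems. A $k$-cut is a set of $k$ vertices whose removal disconnects the graph. An embedded graph $G$ with $v(G)$ vertices, $e(G)$ edges and $f(G)$ faces has genus $g(G)$, where $v(G)-e(G)+f(G)=2-2g(G)$. The minimum genus over all embeddings of the abstract graph is denoted by $\gamma(G)$, so $G$ is \emph{minimum genus embedded} if $g(G)=\gamma(G)$.

\section{Notation and basic results}

We use the same symbol for a face and its vertex in the dual $G^*$, and the same symbol for an edge and its dual edge. The size of a face $\varphi$ is denoted by $|\varphi|$.

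\begin{itemize}
\item An \emph{angle} is a pair of edges that follow each other in the rotation around a vertex. Each angle lies in exactly one face.
\item If the minimum degree is at least $2$, a facial walk never traverses an edge and immediately afterwards its inverse. So each closed subwalk of positive length contains a cycle.
\item The \emph{face excess} \cite{BNV} of an embedded graph is
\begin{equation}\label{eq:excess}
x(G)=\sum_\varphi(|\varphi|-3)=6g(G)-6+3v(G)-e(G).
\end{equation}
\item A \emph{triangulation} is an embedded graph of minimum degree at least $3$ in which all faces are triangles.
\item For a vertex set $S$, the multigraph $G/S$ is obtained by identifying all vertices of $S$. For a connected subgraph $H$, the multigraph $G/H$ is obtained by deleting the edges of $H$ and identifying its vertices.
\end{itemize}

If $G$ has at least one edge and $G^*$ is simple, then both have minimum degree at least $3$. Conversely, suppose that $G$ has minimum degree at least $3$, that all faces are cycles and that at most one is not a triangle. Then $G^*$ is simple, as two edges shared by a triangle and another face would meet in a vertex of degree $2$.

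Our constructions use an operation from \cite{BBZ}. Take two different vertices with rotations $a_1,\dots,a_p$ and $b_1,\dots,b_q$, possibly in different embedded graphs. To \emph{identify the angles} $a_p,a_1$ and $b_q,b_1$ means to replace the two vertices by one vertex with rotation $a_1,\dots,a_p,b_1,\dots,b_q$. Tracing the faces gives:

\begin{note}\label{note:angles}
If the two angles lie in different faces, these faces are merged, so that in the dual two vertices are identified. If they lie in the same face, this face is split into two faces, each containing one of the new angles. No other face changes. The same holds for the inverse operation, which splits a vertex at two of its angles.
\end{note}

The next lemma supplies highly connected triangulations of large diameter. It is a special case of the covering triangulations of Bouchet \cite{Bouchet}. For $N\ge7$ and $m\ge1$, let $T(N,m)$ be the graph on $\mathbb Z_N\times\mathbb Z_m$ in which $(i,a)$ and $(j,b)$ are adjacent if $j-i\in\{\pm1,\pm2,\pm3\}$.

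\begin{lemma}\label{lem:T}
If $m$ is not divisible by $3$, then $T(N,m)$ is $6m$-connected and can be embedded as a triangulation of genus $1+\frac{Nm(m-1)}{2}$.
\end{lemma}

\begin{proof}
The graph $T(N,1)$ is the cube of a cycle and is $6$-connected \cite{Harary}. Removing fewer than $6m$ vertices from $T(N,m)$ removes at most five of the sets $\{i\}\times\mathbb Z_m$ completely, so the rest is connected.

Consider the directed triangles
\[
(i,a),(i+1,b),(i+3,b')\ \text{ with } a+b+b'=0,\qquad
(i,a),(i+3,b),(i+2,b')\ \text{ with } a+b+b'=1.
\]
Each directed edge lies in exactly one of them. If we follow the triangles around $(i,a)$, the two types alternate, and the first coordinates of the neighbours run periodically through $i+1,i+3,i+2,i-1,i-3,i-2$. The second coordinate increases by $1$ in every two steps, so by $3$ in each period. As $3$ generates $\mathbb Z_m$, all $6m$ neighbours occur in a single cycle. Hence the triangles are the faces of an embedding. It has $Nm$ vertices, $3Nm^2$ edges and $2Nm^2$ faces.
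\end{proof}

We also need the following well-known inequality.

\begin{lemma}\label{lem:contract}
If $H$ is a connected subgraph of $G$, then $\gamma(G)\ge\gamma(H)+\gamma(G/H)$.
\end{lemma}

\begin{proof}
Draw $G$ on a surface of genus $\gamma(G)$, and let $U$ be a small regular neighbourhood of $H$. Its genus is at least $\gamma(H)$. Replacing $U$ by a sphere with the same number of holes gives a connected orientable surface of genus at most $\gamma(G)-\gamma(H)$. Put a new vertex on this sphere and join it to the holes by internally disjoint arcs. All edges ending at a hole can be continued to the new vertex, running first along the hole and then along its arc. This gives a drawing of $G/H$ without crossings.
\end{proof}

\section{Results on the torus}

The proof in this section uses a variant of the boundary multigraph of \cite{BBZ}.

\begin{theorem}\label{thm:torus}
Let $k\in\{1,2\}$.
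\begin{description}
\item[(a)] If a $(2k+1)$-connected graph $G$ is embedded on the torus with a simple dual that has a $k$-cut, then $G$ is planar.
\item[(b)] There is a nonplanar $2k$-connected graph on the torus with a simple dual that has a $k$-cut.
\end{description}
\end{theorem}

\begin{proof}
(a) Let $C$ be the cut. Colour the faces in one component of $G^*-C$ red and the other faces not in $C$ blue. An edge incident with a coloured face gets the colour of that face. At most one edge has faces of $C$ on both sides. It gets the colour of an edge with which it forms an angle.

Call an angle \emph{mixed} if its edges have different colours. Mixed angles lie in faces of $C$. Let $a$ be their number and let $S$ be the set of vertices at which they occur, so $a\ge2|S|$. In each face that has a mixed angle place a new vertex, and join it to $S$ by one edge through each mixed angle of the face. We get a bipartite multigraph $B$ drawn on the torus, with $a$ edges and at most $k+|S|$ vertices. The components of its complement are called \emph{regions}. All edges of $G$ in a region have the same colour, and the regions on the two sides of an edge of $B$ have different colours.

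Every region contains an edge of $G$, and by the choice of the colours also a face not in $C$. This face has at least three neighbours in $G^*$, so one of them is not in $C$ and lies in the same region. Hence
\begin{equation}\label{eq:region}
\text{every region contains two adjacent faces not in $C$.}
\end{equation}
Two such faces have at least five edges and therefore at least four vertices.

We claim that the set $S_R$ of vertices of $S$ on the boundary of a region $R$ has at least $k+2$ elements. Otherwise $S_R$ is not a cut of $G$, so $R$ contains either none or all of the vertices not in $S_R$. Then the two faces given by (\ref{eq:region}), for $R$ in the first case and for another region in the second, have all their vertices in $S_R$. This is impossible, as $|S_R|\le3$.

The multigraph $B$ has $a$ angles at vertices of $S$, so there are at most $\frac{a}{k+2}$ regions. A region has Euler characteristic at most $1$, with equality only for a disc. As the torus has Euler characteristic $0$,
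\[
0\le k+|S|-a+\frac{a}{k+2}\le k-\frac{k|S|}{k+2}\le 0 .
\]
So equality holds throughout. We have $|S|=k+2$, there are exactly two regions, both are discs, and the boundary of each visits every vertex of $S$ once. If the two boundaries visit $S$ in the same cyclic order up to reversal, the two discs can be glued to a sphere and $G$ is planar. For $k=1$ this is always the case.

Let $k=2$. As $G$ is $5$-connected, one disc, say the red one, contains no vertex. By (\ref{eq:region}) the red edges form a $4$-cycle with a chord, and the red faces are its two triangles. Each face of $C$ shares at most one edge with each triangle, so each contains exactly two edges of the $4$-cycle.

The faces of $C$ consist alternately of maximal red and blue subwalks. Let the red one starting at $s\in S$ end at $\sigma(s)$ and the blue one at $\sigma'(s)$. Then $\sigma$ and $\sigma'$ are the cyclic orders of $S$ on the two discs, and the faces of $C$ correspond to the cycles of $\pi=\sigma'\sigma$. So $\pi$ consists of two transpositions. As $\sigma'$ has no fixed point, $\pi(s)\ne\sigma(s)$ for all $s$. This leaves only $\pi=\sigma^2$, so $\sigma'=\sigma$ and $G$ is planar.

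\medskip

(b) For $k=1$, take plane embeddings of $K_4$ and the octahedron. Identify two angles of one face of $K_4$ with two angles of the octahedron that lie in opposite faces and at nonadjacent vertices. The result is $2$-connected and has genus $1$. Its dual is simple, and the merged face is a $1$-cut. The graph has $13$ edges on the six vertices of the octahedron, so it is not planar.

For $k=2$, take two plane copies of the antiprism with two octagonal faces. This graph is the square of a $16$-cycle and is $4$-connected. In each copy label every second vertex of one octagon, in the order $1,2,3,4$ in the first copy and $1,2,4,3$ in the second. Identify the angles of the two octagons at equally labelled vertices. The result is $4$-connected. The product of $(1\,2\,3\,4)$ and $(1\,2\,4\,3)$ has two cycles, so the two octagons are replaced by two new faces and the genus is $1$. These two faces form a $2$-cut. Their $16$ edges lie in $16$ different triangles, so the dual is simple. Finally, the first copy can be contracted to a wheel with rim $1,2,3,4$, and the second contains disjoint paths from $1$ to $3$ and from $2$ to $4$. So there is a $K_5$-minor.
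\end{proof}

\section{The $K_6$-operation}

We now describe an operation that creates a $1$-cut in the dual and uses only handles that cannot be avoided. A piece on six vertices is also used in the constructions of \cite{BNV,Sun}. The new point is to attach it at vertices that are far apart.

Let $H$ be the embedding of $K_6$ on the torus obtained by deleting the vertex $0$ from $T(7,1)=K_7$. Its faces are the hexagon $f_H$ with vertices $1,3,2,6,4,5$ and eight triangles, so $H^*$ is simple. In $H^*$ we have the paths
\[
124,\,134,\,346,\,356\qquad\quad 124,\,245,\,235,\,356\qquad\quad 124,\,126,\,156,\,356,
\]
and $f_H$ is adjacent to all their inner vertices. So $H^*$ has a $K_{3,3}$-minor, and $\gamma(H)=\gamma(H^*)=1$.

\begin{definition}
Let $T$ be a triangulation, let $s_1,\dots,s_6$ be vertices at pairwise distance at least $5$, and let $t_i$ be a face containing $s_i$. The \emph{$K_6$-operation} identifies, for $1\le i\le6$, the angle of $t_i$ at $s_i$ with the angle of $f_H$ at the vertex $i$ of $H$. The result is denoted by $T^+$.
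\end{definition}

The following lemma is stated for arbitrary face size, since we will apply it to the dual as well.

\begin{lemma}\label{lem:far}
Let $T$ be an embedded graph of minimum degree at least $2$ and girth $\ell$ in which all faces have size $\ell$. If $S$ is a set of six vertices at pairwise distance at least $\frac{5\ell}{3}$, then $\gamma(T/S)\ge g(T)+5$.
\end{lemma}

\begin{proof}
Consider any embedding of $T/S$, with genus $g'$ and $f'$ faces. Call an angle at the identified vertex \emph{mixed} if its edges come from different vertices of $S$. Let $\Gamma$ be the multigraph on $S$ that has, for each mixed angle, an edge joining these two vertices. As the rotation at the identified vertex is a single cycle, $\Gamma$ is connected. Fix a spanning tree of $\Gamma$, and let $\rho(\varphi)$ be the number of its five edges that come from angles of the face $\varphi$. We claim that
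\[
|\varphi|-\ell\ge\tfrac23\,\ell\,\rho(\varphi).
\]
A face without mixed angles is a closed walk in $T$ and has size at least $\ell$. A face with $j\ge1$ mixed angles is cut by them into $j$ walks in $T$ with ends in $S$. Each has length at least $\ell$ if it is closed, and at least $\frac{5\ell}3$ otherwise. If all are closed, the $j$ angles form a closed trail in $\Gamma$, so $\rho(\varphi)\le j-1$ and $|\varphi|-\ell\ge(j-1)\ell\ge\ell\rho(\varphi)$. Otherwise $|\varphi|-\ell\ge(j-\frac13)\ell\ge\frac23\ell j\ge\frac23\ell\rho(\varphi)$. This proves the claim.

The face sizes add up to $2e(T)=\ell f(T)$, so summing over all faces gives $f(T)-f'\ge\frac{10}3$. As $T/S$ has five vertices fewer than $T$, the Euler formula gives $2(g'-g(T))=5+f(T)-f'>8$.
\end{proof}

\begin{lemma}\label{lem:operation}
Let $T^+$ be the result of the $K_6$-operation.
\begin{description}
\item[(a)] $T^+$ is a simple graph with spanning subgraph $T$. It is minimum genus embedded with genus $g(T)+6$, and its dual is simple and has a $1$-cut.
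\item[(b)] If moreover $T$ is $d$-regular, $T^*$ has girth $d$, and $t_1,\dots,t_6$ have pairwise distance at least $\frac{5d}{3}$ in $T^*$, then the dual of $T^+$ is minimum genus embedded too.
\end{description}
\end{lemma}

\begin{proof}
(a) The set $S=\{s_1,\dots,s_6\}$ is independent in $T$, so $T^+$ is simple. Each of the six identifications merges two different faces. So $T^+$ has $v(T)$ vertices, $e(T)+15$ edges and $f(T)+3$ faces, and its genus is $g(T)+6$.

The dual arises from $T^*$ and $H^*$ by identifying $t_1,\dots,t_6$ and $f_H$ to one vertex, which is a $1$-cut. If two of the $t_i$ were adjacent or had a common neighbour in $T^*$, they would share a vertex of $T$, which they do not. So the dual is simple. By Lemma~\ref{lem:contract} and Lemma~\ref{lem:far} with $\ell=3$,
\[
\gamma(T^+)\ge\gamma(H)+\gamma(T/S)\ge g(T)+6 .
\]

(b) We have $(T^+)^*/H^*=T^*/\{t_1,\dots,t_6\}$. The same two lemmas, now with $\ell=d$, give $\gamma((T^+)^*)\ge\gamma(H^*)+g(T^*)+5=g(T)+6$.
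\end{proof}

\section{Bounds for $\mu_k(c)$ and $\mu_k^*(c)$}

A simple dual with a $1$-cut also has a $2$-cut, since its minimum degree is at least $3$. So $\mu_2(c)\le\mu_1(c)$ and $\mu^*_2(c)\le\mu^*_1(c)$.

\begin{theorem}\label{thm:mu}
For every $c\ge1$ there is a $c$-connected minimum genus embedded graph with a simple dual that has a $1$-cut. For $c\ge6$ we have
\[
\frac{c(c-4)}{12}\le\mu_2(c)\le\mu_1(c)\le\frac{13}{12}(c+8)^2 .
\]
\end{theorem}

\begin{proof}
Let $m$ be the smallest integer that is at least $\frac c6$ and not divisible by $3$, so $m\le\frac{c+11}{6}$. In $T=T(78,m)$ the six vertices $(13i,0)$ have pairwise distance at least $5$. By Lemmas~\ref{lem:T} and~\ref{lem:operation}, the graph $T^+$ has all required properties. Its genus is
\[
39m(m-1)+7\le\tfrac{13}{12}(c+11)(c+5)+7<\tfrac{13}{12}(c+8)^2 .
\]

For the lower bound we use the following consequence of \cite[Theorem~1]{BNV}: if a $5$-connected embedded graph has a simple dual and the sizes of any two faces add up to at most $11$, then the dual is $3$-connected. We have $\gamma(K_{c+1})=\left\lceil\frac{(c-2)(c-3)}{12}\right\rceil$ \cite{Ringel}, so by (\ref{eq:excess}) a minimum genus embedding of $K_{c+1}$ has face excess at most $5$. If its dual is simple, it is therefore $3$-connected. Every other $c$-connected graph $G$ has at least $c+2$ vertices, and (\ref{eq:excess}) gives
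\[
g(G)\ge1+\frac{(c-6)v(G)}{12}\ge1+\frac{(c-6)(c+2)}{12}=\frac{c(c-4)}{12}.\qedhere
\]
\end{proof}

In particular $\mu_2(c)-\delta_2(c)$ tends to infinity, so the bound on $\delta_2(c)$ in Theorem~\ref{thm:bbz} does not carry over to minimum genus embeddings.

To apply part (b) of Lemma~\ref{lem:operation} we need triangulations whose duals have no short cycles. Reducing a triangle group modulo a prime is a standard source of such maps, see e.g.\ \cite{Siran}. We include a proof because we need to control the size in terms of the degree.

\begin{lemma}\label{lem:regular}
For $d\ge7$ there is a $d$-regular $d$-connected triangulation $T$ with $2^{O(d)}$ edges such that $T^*$ has girth $d$ and contains six vertices at pairwise distance at least $3d$.
\end{lemma}

\begin{proof}
Let $X$ be the cubic graph of the tiling of the hyperbolic plane by regular $d$-gons. Suppose that a cycle of $X$ encloses $F\ge1$ faces, and that $n_3$ of its vertices have an edge to the inside while $n_2$ do not. The Euler formula gives $n_2-n_3=6+(d-6)F\ge d$. So $X$ has girth $d$.

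The group $\Delta$ of orientation preserving symmetries of the tiling acts regularly on the directed edges. It is generated by a rotation $\beta$ of order $3$ around a vertex $x_0$ and the half-turn $\alpha$ around the midpoint of an edge at $x_0$. The product $\alpha\beta$ is a rotation by $\pm2\pi/d$. So $\alpha$ and $\beta$ have lifts to $SL_2(\mathbb R)$ with traces $0$ and $1$ whose product has trace $2\cos(\pi/d)$. With $\zeta=e^{\pi i/d}$, the same three traces are attained by
\[
A=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad B=\begin{pmatrix}1&\zeta\\-\zeta^{-1}&0\end{pmatrix}.
\]
A pair in $SL_2(\mathbb C)$ without a common eigenvector is conjugate to every pair with the same three traces \cite{Goldman}. So we may identify $\Delta$ with $\langle A,B\rangle/\{\pm I\}$.

Let $L=18d$. Fewer than $9\cdot2^L$ nontrivial elements of $\Delta$ map $x_0$ to a vertex at distance at most $L$. Each is represented by a product $M\ne\pm I$ of at most $2L+1$ factors $A,B^{\pm1}$. Choose a nonzero number $z_M$ among $M_{12}$, $M_{21}$ and $M_{11}-M_{22}$. Under every embedding of $\mathbb Z[\zeta]$ into $\mathbb C$, the absolute values in a row of a factor add up to at most $2$. So all conjugates of $z_M$ have absolute value at most $2^{2L+2}$. There are at most $d$ conjugates, so the norm of $z_M$ has at most $(2L+2)d$ prime divisors. Altogether at most $9\cdot 2^{18d}(36d+2)d$ primes divide one of these norms.

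By the Siegel--Walfisz theorem \cite{Davenport}, the number of primes $p\le y$ with $p\equiv1\pmod q$ is $(1+o(1))\frac{y}{\phi(q)\ln y}$, uniformly for $q\le\ln y$. So there is a prime $p\equiv1\pmod{2d}$ that divides none of the norms, and for large $d$ we can take $p\le2^{19d}$. Mapping $\zeta$ to an element of order $2d$ in $\mathbb F_p$ gives a homomorphism $\Delta\to PSL_2(\mathbb F_p)$. Its kernel $\Lambda$ has index at most $p^3=2^{O(d)}$ and contains none of the matrices $M$. As $\Lambda$ is normal, each of its nontrivial elements moves \emph{every} vertex of $X$ by more than $18d$.

In particular $\Lambda$ contains no nontrivial rotation, so $X/\Lambda$ is embedded in a closed orientable surface. It is cubic, has $2^{O(d)}$ edges, and has girth $d$ and faces of size $d$. Let $T$ be its dual. A loop or double edge in $T$ would give an element of $\Lambda\setminus\{1\}$ that moves a vertex by at most $\frac{3d}2$. So $T$ is a $d$-regular triangulation. The group $\Delta/\Lambda$ acts transitively on its edges, and the connectivity of a connected edge-transitive graph equals its minimum degree \cite{Watkins}. Finally, take the vertices at positions $0,3d,\dots,15d$ on a shortest path of length $15d$ in $X$. Their images in $X/\Lambda$ still have pairwise distance at least $3d$.
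\end{proof}

\begin{theorem}\label{thm:mustar}
For $c\ge7$ we have $\frac1{84}\,2^{c/12}\le\mu_2^*(c)\le\mu_1^*(c)\le2^{O(c)}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:regular} with $d=c$. Let $t_1,\dots,t_6$ be the six faces of $T$ that it provides, and choose a vertex $s_i$ of each $t_i$. A path of length at most $4$ between two of the $s_i$ would give a path of length at most $\frac{5d}{2}$ in $T^*$ between the corresponding faces, by walking around the at most five vertices of the path. So the $K_6$-operation can be applied, and Lemma~\ref{lem:operation} gives the upper bound.

For the lower bound, let $G$ be a $c$-connected embedded graph with $e$ edges whose dual is simple and minimum genus embedded. We have $v(G)\le\frac{2e}{c}$ and $f(G)\le\frac{2e}3$, so the cycle space of $G^*$ has dimension more than $\frac e3$.

We find many edge-disjoint cycles in $G^*$ by an argument of Erd\H{o}s and P\'osa \cite{EP}. In a subgraph of $G^*$ that contains a cycle, repeatedly delete vertices of degree at most $1$ and suppress vertices of degree $2$. Each remaining component is a loop or has minimum degree at least $3$, so there is a cycle of length at most $2\log_2e+2$. Deleting the edges of the corresponding cycle of the subgraph lowers the dimension of the cycle space by at most this number. By repeating this, we get at least $\frac{e}{6\log_2e+6}$ edge-disjoint cycles.

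Direct these cycles arbitrarily. At each vertex they use disjoint pairs of edges, so we can choose a rotation system of $G^*$ in which all of them are faces. The given embedding of $G^*$ has the largest possible number of faces, and this number is $v(G)$. Hence $\frac{2e}{c}\ge\frac{e}{6\log_2e+6}$, that is, $e\ge2^{c/12-1}$. The bound follows from $2g(G)-2=e-v(G)-f(G)\ge\frac{e}{21}$.
\end{proof}

\section{Other embeddings of the same graph}

So far each graph came with one embedding. We now ask whether the cut can be avoided by a better choice, and the answers for $1$-cuts and $2$-cuts turn out to be opposite.

\begin{theorem}\label{thm:repair}
If a $2$-connected graph $G$ has an embedding with a simple dual, then it has an embedding of the same genus with a simple $2$-connected dual.
\end{theorem}

\begin{proof}
Among the embeddings of the given genus with a simple dual, choose one whose dual $D$ has as few blocks as possible. Suppose that $D$ has a cutvertex $f$, and let $A$ be a component of $D-f$. Colour the edges incident with a face in $A$ red and the others blue. An angle between edges of different colours lies in $f$.

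As $G$ is connected, some vertex $v$ is incident with both colours. Write its rotation as $a_1,\dots,a_p,b_1,\dots,b_q$, where all $a_i$ are red and $b_1,b_q$ are blue. The angles $a_p,b_1$ and $b_q,a_1$ lie in $f$. As $D$ has no loops, $p,q\ge2$. Split $v$ at these angles into $v_1$ with rotation $a_1,\dots,a_p$ and $v_2$ with rotation $b_1,\dots,b_q$. By Note~\ref{note:angles}, $f$ is split into a face $f_1$ containing the angle $a_p,a_1$ and a face $f_2$ containing the angle $b_q,b_1$. As $G$ is $2$-connected, the new graph is connected, and so is its dual $D'$.

Let $P$ be a shortest path from $f_1$ to $f_2$ in $D'$. The faces on the other sides of $a_1$ and $a_p$ are two different neighbours of $f_1$. So one of them, say $t_1$, is not on $P$. In the same way, one of $b_1,b_q$ joins $f_2$ to a face $t_2$ not on $P$. We have $t_1\in A$ and $t_2\notin A$, and $t_i$ has an angle at $v_i$. Identifying these two angles gives a new embedding of $G$ with the original number of faces. Its dual $D''$ arises from $D'$ by identifying $t_1$ and $t_2$ to a vertex $t$.

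In $D$ the faces $t_1,t_2$ are nonadjacent and $f$ is their only common neighbour. In $D'$ the two edges joining them to $f$ end in $f_1$ and $f_2$, respectively. So $D''$ is simple.

The path $P$ and the edges $f_1t$, $f_2t$ form a cycle of $D''$. Let $Q$ be the block containing it. A cycle of $D$ contains at most one of $t_1,t_2$. So in $D''$ its edges form either a cycle or a path from $f_1$ to $f_2$, and such a path lies in $Q$. Hence edges in a common block of $D$ are in a common block of $D''$. But $Q$ contains the edges $ft_1$ and $ft_2$ from different blocks of $D$. So $D''$ has fewer blocks than $D$, a contradiction.
\end{proof}

The assumption on $G$ cannot be dropped, as the plane embeddings of two copies of $K_4$ sharing a vertex show.

\begin{theorem}\label{thm:forced}
For all $c\ge1$ and $h\ge0$ there is a $c$-connected graph $G$ with $\gamma(G)=O((h+1)c^3)$ such that
\begin{description}
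\item[(a)] $G$ has a minimum genus embedding with a simple dual, and
\item[(b)] the dual of every embedding of $G$ of genus at most $\gamma(G)+h$ has a $2$-cut.
\end{description}
\end{theorem}

\begin{proof}
Choose $m$ as in the proof of Theorem~\ref{thm:mu}, and let $r=\max\{2,\lceil c/2\rceil\}$ and $q=6h+1$. Let $T_0=T(14rq,m)$, and let $T_1,\dots,T_q$ be copies of $T(14r,m)$. In each of these graphs \emph{mark} the edges $\{(14i,0),(14i+1,0)\}$. Different marked edges of the same graph have distance at least $5$.

Divide the $rq$ marked edges of $T_0$ into $q$ groups of $r$ edges. For $1\le j\le q$, identify the ends of the edges in the $j$-th group with the ends of the marked edges of $T_j$ in such a way that these $2r$ edges form a cycle $Z_j$ alternating between $T_0$ and $T_j$. The resulting graph $G$ is simple. It is $c$-connected, since all $T_i$ are $c$-connected and each $T_j$ with $j\ge1$ shares $2r\ge c$ vertices with $T_0$.

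To embed $G$, start with the triangulations of Lemma~\ref{lem:T} and choose a triangle at each marked edge. Carry out the identifications at the angles of the chosen triangles, in their order along $Z_j$. The first $2r-1$ identifications merge $2r$ triangles into one face, and the last one splits this face into two. So we get an embedding with face excess $q(6r-6)$ and genus $\sum_{i=0}^qg(T_i)+q(2r-2)=O(qc^3)$. The chosen triangles in each $T_i$ are vertex-disjoint. So no two of them share an edge, and any other triangle has at most one edge in their union. Hence the dual is simple.

\medskip

Now consider an arbitrary embedding of $G$. Call an angle \emph{mixed} if its edges lie in different graphs $T_i$, and call a face mixed if it has a mixed angle. The mixed angles cut the mixed faces into walks, which we call \emph{segments}. A segment lies in one $T_i$ and starts at an end of a unique marked edge $e$ of $T_i$. We say that it \emph{belongs} to $e$. There are three kinds of segments, and we assign weights to them as follows.
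\begin{itemize}
\item A \emph{parallel} segment ends at the other end of $e$. Its weight is its length. It is \emph{trivial} if it consists of $e$ alone.
\item A \emph{closed} segment ends where it starts. Its length is at least $3$, and its weight is its length minus $\frac32$.
\item A \emph{long} segment ends on another marked edge. Its length is at least $5$, and its weight is its length minus $3$.
\end{itemize}
So trivial segments have weight $1$, closed segments have weight at least $\frac32$, and all others have weight at least $2$.

Let $n(e)$ be the number and $W(e)$ the total weight of the segments belonging to a marked edge $e=\{u,v\}$ of $T_i$. We claim that
\begin{equation}\label{eq:weight}
n(e)\ge2\qquad\text{and}\qquad W(e)\ge n(e)+1 .
\end{equation}
The number of segments in $T_i$ that start at $u$ equals the number that end at $u$, as both count the maximal intervals of edges of $T_i$ in the rotation around $u$. The same holds for $v$. So $n(e)\ge2$. If no trivial segment belongs to $e$, then $W(e)\ge\frac32n(e)\ge n(e)+1$. If there is exactly one, say from $u$ to $v$, then some segment belonging to $e$ starts at $v$ and is not closed. It has weight at least $2$, which suffices. If there are two, then $e$ forms an interval on its own at both ends. As $T_i$ has further edges at $u$ and $v$, we get $n(e)\ge4$ and $W(e)\ge2+\frac32(n(e)-2)\ge n(e)+1$. This proves (\ref{eq:weight}).

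Consider a mixed face without long segments. All its segments belong to edges of a single cycle $Z_j$. Regard a segment as the edge to which it belongs, directed away from the starting point of the segment. After a parallel segment, the next segment points in the same direction along $Z_j$. After a closed segment, it points in the opposite direction. So the number of closed segments in the face is even. If it is zero, the face runs around $Z_j$ and has a segment belonging to each edge of $Z_j$. We call such a face \emph{winding}, and let $\omega_j$ be the number of faces winding around $Z_j$.

A mixed face $\varphi$ that is not winding has a long segment or two closed segments, so $|\varphi|-3$ is at least the total weight of its segments. For a winding face, $|\varphi|$ equals the total weight. All other faces have size at least $3$. Hence
\[
x(G)\ge\sum_{j=1}^qx_j,\qquad\text{where}\quad x_j=\sum_{e\in Z_j}W(e)-3\omega_j .
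\]
For $e\in Z_j$ we have $n(e)\ge\max\{2,\omega_j\}$. So by (\ref{eq:weight}), $x_j\ge6r-3$ if $\omega_j\le1$, and
\[
x_j\ge2r(\omega_j+1)-3\omega_j=6r-6+(\omega_j-2)(2r-3)\qquad\text{if }\omega_j\ge2 .
\]
In all cases $x_j\ge6r-6$. By (\ref{eq:excess}), the embedding constructed above has minimum genus, which proves (a). Moreover, $x_j<6r-5$ is only possible if $\omega_j=2$ and $n(e)=2$ for all $e\in Z_j$.

If the genus is at most $\gamma(G)+h$, then $x(G)\le q(6r-6)+6h<q(6r-5)$ by (\ref{eq:excess}). So $x_j<6r-5$ for some $j$. Then all segments belonging to edges of $Z_j$ lie in the two faces $f,f'$ winding around $Z_j$, and $|f|+|f'|=x_j+6<6r+1$. It follows that every other face has either all or none of its edges in $T_j$. Both kinds occur, as $T_0$ and $T_j$ each have at least $84r$ directed edges. Faces of different kinds are not adjacent, so $\{f,f'\}$ is a $2$-cut of the dual.
\end{proof}

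\section{Conclusions and open problems}

Requiring minimum genus lowers the connectivity thresholds on the torus by one, but no connectivity excludes a $1$-cut in the dual on all surfaces. For a $2$-connected graph such a cut can always be blamed on the embedding, while a $2$-cut can be a property of the abstract graph, however high its connectivity. Some questions remain open.

\begin{itemize}
\item Theorem~\ref{thm:mu} determines the order of $\mu_k(c)$ but not the constant, and its upper bound is larger than the known upper bounds for the unrestricted function $\delta_k(c)$. Does $\mu_k(c)/c^2$ converge, and to which value? The same can be asked for $\frac1c\log\mu_k^*(c)$.
\item For $h=0$ the graphs in Theorem~\ref{thm:forced} have genus of order $c^3$. We do not know whether order $c^2$ is possible.
\item The graphs in Theorem~\ref{thm:forced} depend on $h$. Is there a $c$ such that every $c$-connected graph that has an embedding with a simple dual also has an embedding, of unrestricted genus, with a simple $3$-connected dual?
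\end{itemize}

\end{document}
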